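\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat d}
\newcommand{\ma}{\measuredangle}
\newcommand{\tma}{\tilde\measuredangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}
\setlist[enumerate]{label=(\roman*)}

\title{Sharp quantitative non-branching of causal curves\\ in Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a strongly causal Lorentzian length space with timelike curvature bounded below, maximal timelike curves are known not to branch. We prove a quantitative version that holds uniformly for curves of every causal character. Locally, two maximal causal curves that are $\eps$-close in null distance at two instants remain $O(\sqrt\eps)$-close for a comparable time afterwards. A three-dimensional example shows that the exponent $1/2$ is optimal. In particular, maximal null curves do not branch. No completeness, local compactness or dimension bound is assumed.
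\end{abstract}

\tableofcontents

\section{Introduction}

One of the first consequences of a lower curvature bound in metric geometry is that geodesics cannot branch. Kunzinger and S\"amann obtained a Lorentzian counterpart when they introduced Lorentzian length spaces. By \cite[Thm.\ 4.12]{KS}, maximal timelike curves in a strongly causal space with timelike curvature bounded below have no timelike branching points, provided that the space is locally uniquely geodesic or satisfies a compactness and regularity condition. Beran and S\"amann removed this proviso \cite[Thm.\ 4.8]{BS}. Recently Beran, Harvey and S\"amann \cite{BHS} showed that, under mild causality assumptions, a lower curvature bound also forces every maximal curve to be either timelike or null.

These results are qualitative, and they do not exclude the branching of null curves. Null non-branching appears instead as a hypothesis, for instance in the approximation of null rays by Burgos, Garc\'ia-Heveling and Graf \cite[Prop.\ 2.2]{BGG}, and in a related form in the work of Cavalletti, Manini and Mondino \cite{CMM}. The difficulty is that triangle comparison refers to proper time and hyperbolic angles, both of which degenerate at the light cone.

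The aim of this paper is an estimate that is uniform up to and including the light cone and has the best possible exponent. Our standing assumption is:
\begin{itemize}
\item[(H)] $(X,d,\ll,\le,\tau)$ is a strongly causal Lorentzian pre-length space with timelike curvature bounded below, and every $x\in X$ lies in the closure of $I^+(x)$ and in that of $I^-(x)$.
\end{itemize}
The last condition holds in every Lorentzian length space, by localizability and causal path connectedness. For pre-length spaces it cannot be omitted (Example \ref{ex-tripod}).

The background metric $d$ has no quantitative relation to $\tau$, so we measure closeness by the null distance of Sormani and Vega \cite{SV}. For $W\subseteq I^+(a)$ and $T:=\tau(a,\cdot)$ let
\[
\hd(x,y):=\inf\sum_k|T(x_{k+1})-T(x_k)|\in[0,\infty].
\]
The infimum is over finite sequences in $W$ from $x$ to $y$ in which consecutive points are causally related, in either order. For $p\le x\le r$ we define the \emph{defect}
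\[
\cD(p,x,r):=\tau(p,r)^2-\big(\tau(p,x)+\tau(x,r)\big)^2\ge0 .
\]
It vanishes whenever the three points lie on a maximal curve.

\begin{thm}\label{thm-main}
Let $X$ satisfy \textup{(H)}. Every point has open neighborhoods $V\subseteq W\subseteq I^+(a)$, for some $a\in X$, such that $\hd$ induces the topology of $W$ and, for each $\lambda\in(0,1]$, there is a constant $C$ with the following properties.
\begin{enumerate}
\item Let $p,x,r_1,r_2\in V$ satisfy $p\le x\le r_i$, $T(r_1)=T(r_2)$ and $T(x)-T(p)\ge\lambda\,(T(r_i)-T(x))$. Then
\[
\hd(r_1,r_2)^2\le C\big(\cD(p,x,r_1)+\cD(p,x,r_2)\big).
\]
\item Let $\gamma_1,\gamma_2\colon[t_0,t_2]\to V$ be maximal causal curves parametrized by $T$, and let $t_0+\lambda(t_2-t_0)\le t_1\le t_2$. If $\hd(\gamma_1(t_j),\gamma_2(t_j))\le\eps$ for $j=0,1$, then
\[
\hd(\gamma_1(t_2),\gamma_2(t_2))\le C\big(\eps+\sqrt{\eps\,(t_2-t_0)}\big).
\]
\end{enumerate}
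\end{thm}

The order of the estimate in (i) is optimal already in Minkowski space. In (ii) one might expect a Lipschitz estimate, as for smooth spacetimes. However, Example \ref{ex-sharp} shows that $1/2$ cannot be replaced by any larger exponent, even if the curves are $\eps$-close on all of $[t_0,t_1]$. After the normalization made below, $C$ depends only on $\lambda$ and on the time separation of $W$ from two reference points. We do not optimize its dependence on $\lambda$. The case $\eps=0$ gives:

\begin{cor}\label{cor-nb}
Let $X$ satisfy \textup{(H)}. If two maximal causal curves, both future-directed or both past-directed, have a non-constant initial piece in common, then up to parametrization one is an initial piece of the other.
\end{cor}

Thus the non-branching hypothesis of \cite[Prop.\ 2.2]{BGG} is automatic under a lower timelike curvature bound.

The paper is organized as follows. Section \ref{sec-bas} collects the facts on angles that we need, including a Lorentzian five-point analogue of the inequality of Lang--Schroeder \cite{LS} and Sturm \cite{St}. Section \ref{sec-time} relates $\tau$ to the null distance. Section \ref{sec-thin}, the core of the paper, treats almost null configurations by an iteration over scales. A constant loss at each scale would only give some H\"older exponent. We reach $1/2$ by bounding the losses by the increments of a bounded, almost monotone quantity. Section \ref{sec-main} completes the proofs, and Section \ref{sec-ex} contains the examples.

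We follow the terminology and sign conventions of \cite{KS}. In particular, by \cite[Def.\ 4.7]{KS} a lower bound $K$ means that each point has a \emph{comparison neighborhood} $U$ with three properties. The function $\tau$ is finite and continuous on $U\times U$. Any $x\ll y$ in $U$ are joined by a maximal causal curve in $U$. Finally, $\tau(p,q)\le\bar\tau(\bar p,\bar q)$ whenever $p,q$ lie on the sides of a timelike triangle in $U$ satisfying the size bounds, and $\bar p,\bar q$ are the corresponding points in the model plane $M_K$. Time-dual versions of statements are used freely.

\section{Basics}\label{sec-bas}

\subsection{Segments}

Assume (H). By strong causality each point has a basis of open causally convex neighborhoods. Let $U$ be such a set inside a comparison neighborhood, so small that all size bounds hold. It is again a comparison neighborhood. The following fact is due to Beran, Harvey and S\"amann \cite[Sec.\ 3]{BHS}. We adapt their argument to our hypotheses.

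\begin{lem}\label{lem-reg}
If $\gamma$ is a maximal curve in $U$ from $p$ to $r$ and $p\ll r$, then any two distinct points of $\gamma$ are chronologically related.
\end{lem}
\begin{pr}
Suppose that $x$ precedes $y\ne x$ on $\gamma$ and $\tau(x,y)=0$. By time duality we may assume $y\ll r$. For $w\ll x$ in $U$, use the part of $\gamma$ from $x$ to $r$ as a side of the triangle $(w,x,r)$. Then $y$ corresponds to $\bar x$, so $\tau(w,y)\le\tau(w,x)$, and hence equality holds.

Choose a causally convex neighborhood $N\subseteq U$ of $y$ with $x\notin N$, a point $w_0\ll x$ in $U$, and $w_1\in N$ with $w_0\ll w_1\ll y$. Along a maximal curve from $w_0$ to $w_1$, the continuous function $\tau(\cdot,x)$ is either $0$ or equal to $\tau(\cdot,y)\ge\tau(w_1,y)>0$. It is positive at $w_0$, so $w_1\ll x\le y$. This gives $x\in N$, a contradiction.
\end{pr}

Such curves therefore have continuous parametrizations by $\tau$-arclength. We call these \emph{segments}, and allow them to be past-directed. The symbol $[x,y]$ denotes any segment from $x$ to $y$.

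A lower bound $K$ implies the lower bound $K'$ for every $K'\ge K$, see \cite{BS}. After rescaling $\tau$ and shrinking $U$ we may thus assume that
\[
K=1\qquad\text{and}\qquad\tau\le1\text{ on }U\times U.
\]
Until the end of the proof of Theorem \ref{thm-main}, all points lie in $U$. We put
\[
Q(x,y):=2\cosh\tau(x,y)-2,\qquad|xy|:=\max\{\tau(x,y),\tau(y,x)\},
\]
and call $x,y$ \emph{related} if $|xy|>0$. Note that $\tau^2\le Q\le2\tau^2$. If $\xi$ is a segment, $s_0<s_1<s_2$, and $w$ is related to each $\xi(s_k)$, then comparison with de Sitter space gives, for $f(s)=\cosh|w\,\xi(s)|$,
\begin{equation}\label{eq-stewart}
\sinh(s_2-s_0)f(s_1)\le\sinh(s_2-s_1)f(s_0)+\sinh(s_1-s_0)f(s_2).
\end{equation}

\subsection{Angles and hinges}

The material of this subsection is essentially standard, cf.\ \cite{BS,BKR}. We derive it from \eqref{eq-stewart} to show that no further hypothesis enters.

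For pairwise related $x,y,z$ with $u=|xy|$ and $v=|xz|$, the comparison angle is defined by
\[
\cosh|yz|=\cosh u\cosh v\pm\sinh u\sinh v\cosh\tma_x(y,z),
\]
with the plus sign exactly when $x$ is the middle point. Let $\xi,\zeta$ be segments starting at $x$. By \eqref{eq-stewart} with $s_0=0$, the function $\pm\cosh\tma_x(\xi(s),\zeta(t))$ is non-decreasing in each variable where it is defined. Hence the comparison angles have a limit $\ma(\xi,\zeta)\in[0,\infty]$ as $s,t\to0$. It is their infimum if $\xi,\zeta$ have opposite time orientations, and their supremum otherwise. If $\xi,\zeta$ have lengths $u,v$, we write
\[
|\xi|:=\sinh u,\qquad\ip\xi\zeta:=\sinh u\,\sinh v\,\cosh\ma(\xi,\zeta).
\]
This product is positive for either choice of orientations.

\begin{lem}\label{lem-hinge}
Let $\xi=[x,y]$ and $\zeta=[x,z]$ have lengths $u,v$, and let $x\ll z$.
\begin{enumerate}
\item If $y\ll x$, then $\cosh\tau(y,z)\ge\cosh u\cosh v+\ip\xi\zeta$. In particular, $Q(y,z)\ge Q(y,x)+Q(x,z)+2\ip\xi\zeta$.
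\item If $x\ll y$ and $u\le v$, then $\cosh\tau(y,z)\ge\cosh u\cosh v-\ip\xi\zeta$. In particular, $Q(y,z)\ge Q(x,y)+Q(x,z)-2\ip\xi\zeta$.
\item If $x$ divides a segment into a future-directed part $\xi^+$ and a past-directed part $\xi^-$, then $\ma(\xi^+,\zeta)\le\ma(\xi^-,\zeta)$.
\end{enumerate}
\end{lem}
\begin{pr}
(i) restates $\ma(\xi,\zeta)\le\tma_x(y,z)$.

(ii) We may assume that the right hand side of the first inequality exceeds $1$. The function $\psi(s)=\cosh s\cosh v-\sinh s\sinh v\cosh\ma(\xi,\zeta)$ is non-increasing on $[0,u]$. Whenever $\xi(s)\ll z$ we have $\cosh\tau(\xi(s),z)\ge\psi(s)\ge\psi(u)>1$. The set of such $s$ is therefore open and closed, and it contains $0$. So it contains $u$.

(iii) Choose $w=\zeta(t)\ll\xi^+(s)$ and apply \eqref{eq-stewart} to $\xi^-(s),x,\xi^+(s)$. Inserting the definition of the comparison angles gives $\tma_x(\xi^+(s),w)\le\tma_x(\xi^-(s),w)$. Now let $s,t\to0$.
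\end{pr}

For future-directed $\xi=[x,y]$ and $\zeta=[x,z]$ of arbitrary lengths, (ii) implies
\begin{gather}
Q(y,z)\ge Q(x,z)-2\ip\xi\zeta,\label{eq-weak}\\
2\ip\xi\zeta\ge Q(x,y)+Q(x,z)\quad\text{if $y,z$ are not related.}\label{eq-unrel}
\end{gather}
For \eqref{eq-weak}, note that its right hand side is negative if $u>v$.

\subsection{A five-point inequality}

We extend $\ip\cdot\cdot$ bilinearly to formal non-negative combinations of segments with a common initial point.

\begin{prop}\label{prop-five}
Let $\xi_1,\xi_2$ be future-directed and $\eta_1,\eta_2$ past-directed segments starting at $x$. For $\Xi=\lambda_1\xi_1+\lambda_2\xi_2$ and $\Theta=\mu_1\eta_1+\mu_2\eta_2$ with $\lambda_i,\mu_j\ge0$,
\[
\ip\Xi\Xi\ip\Theta\Theta\le\ip\Xi\Theta^2 .
\]
In particular, all angles at $x$ are finite.
\end{prop}
\begin{pr}
Let $\lambda_1,\lambda_2,N,\eps>0$ with $N^2<\lambda_1^2+\lambda_2^2+2\lambda_1\lambda_2\cosh\ma(\xi_1,\xi_2)$. We claim that there is a future-directed segment $\xi$ from $x$ such that
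\begin{equation}\label{eq-claim}
N\cosh\ma(\xi,\eta_j)\le\sum_i\lambda_i\cosh\ma(\xi_i,\eta_j)+\eps\qquad(j=1,2).
\end{equation}
Choose $y_i$ on $\xi_i$ and $w_j$ on $\eta_j$ close to $x$, with $y_1\ll y_2$. We can arrange that the condition on $N$ holds with $\tma_x(y_1,y_2)$ in place of the angle, and that $c_j:=\sum_i\lambda_i\cosh\tma_x(w_j,y_i)$ is smaller than the right hand side of \eqref{eq-claim}.

For small $s>0$ put $x_s=\xi_1(\lambda_1s)$, $\zeta_s=[x_s,y_2]$ and $m_s=\zeta_s(\lambda_2s)$. By Lemma \ref{lem-hinge} (iii), the angle between $\zeta_s$ and the part of $\xi_1$ leading back to $x$ is at least $\tma_{x_s}(y_1,y_2)$, which tends to $\tma_x(y_1,y_2)$. So Lemma \ref{lem-hinge} (i) gives $\tau(x,m_s)\ge Ns$ for small $s$. Monotonicity of comparison angles yields
\begin{align*}
\tau(w_j,x_s)&\le\tau(w_j,x)+\lambda_1s\cosh\tma_x(w_j,y_1)+o(s),\\
\tau(w_j,m_s)&\le\tau(w_j,x_s)+\lambda_2s\cosh\tma_{x_s}(w_j,y_2)+o(s).
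\end{align*}
Thus $\tau(w_j,m_s)\le\tau(w_j,x)+c_js+o(s)$. On the other hand, for $\xi=[x,m_s]$,
\[
\cosh\tau(w_j,m_s)\ge\cosh\tau(w_j,x)+Ns\,\sinh\tau(w_j,x)\cosh\ma(\xi,\eta_j).
\]
This proves \eqref{eq-claim} for small $s$.

Now let $\mu_1,\mu_2,N'>0$ with $N'^2<\mu_1^2+\mu_2^2+2\mu_1\mu_2\cosh\ma(\eta_1,\eta_2)$. The time-dual claim, tested against $\xi$, together with $\cosh\ge1$ gives $N'\le\sum_j\mu_j\cosh\ma(\xi,\eta_j)$. Combining this with \eqref{eq-claim} and letting $\eps\to0$, we get $NN'\le\sum_{i,j}\lambda_i\mu_j\cosh\ma(\xi_i,\eta_j)$. The assertion follows by absorbing the factors $|\xi_i|,|\eta_j|$ into the coefficients, and by continuity if some coefficients vanish.
\end{pr}

\begin{cor}
In this situation, with $\eta=\eta_1$,
\begin{gather}
\ma(\xi_1,\xi_2)\le2\max_i\ma(\xi_i,\eta),\label{eq-tri1}\\
\cosh\ma(\xi_1,\xi_2)\le2\cosh\ma(\xi_1,\eta)\cosh\ma(\xi_2,\eta),\label{eq-tri2}\\
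\sqrt{\ip{\xi_1}{\xi_2}\ip{\eta_1}{\eta_2}}\le\sqrt{\ip{\xi_1}{\eta_1}\ip{\xi_2}{\eta_2}}+\sqrt{\ip{\xi_1}{\eta_2}\ip{\xi_2}{\eta_1}}.\label{eq-ptol}
\end{gather}
\end{cor}
\begin{pr}
With $\Theta=\eta$ and $\lambda_i=1/|\xi_i|$ we obtain $2\cosh(\ma(\xi_1,\xi_2)/2)\le\sum_i\cosh\ma(\xi_i,\eta)$, hence \eqref{eq-tri1}. For \eqref{eq-tri2}, use $\ip\Xi\Xi\ge2\lambda_1\lambda_2\ip{\xi_1}{\xi_2}$ with $\lambda_i=1/\ip{\xi_i}\eta$. For \eqref{eq-ptol}, use this lower bound for both $\Xi$ and $\Theta$, with $\lambda_1\lambda_2=\mu_1\mu_2=1$. Then minimize $\ip\Xi\Theta$ over the independent parameters $\lambda_1\mu_1$ and $\lambda_1/\mu_1$.
\end{pr}

\section{Time functions and the null distance}\label{sec-time}

Fix $a\ll b$ in $U$ and $\delta>0$. Put $T=\tau(a,\cdot)$, $T^*=\tau(\cdot,b)$ and
\[
W_k:=\{x\in U:T(x)>k\delta,\ T^*(x)>\delta\},\qquad W:=W_1,\qquad V:=W_3.
\]
These sets are open and causally convex. By (H) we can arrange that $V$ contains any prescribed point of $U$. From now on $C$ and $c$ denote positive constants depending only on $\delta$, and on $\lambda$ where it occurs. The same applies to the constants implicit in $O(\cdot)$ and $\asymp$.

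\subsection{Comparing the two time functions}

For $x\le y$ in $W$ let
\[
A(x,y):=T(y)-T(x),\qquad B(x,y):=T^*(x)-T^*(y).
\]
Both are at least $\tau(x,y)$. For a segment $\xi$ starting at $x\in W$ put
\[
\alpha(\xi):=|\xi|\cosh\ma(\xi,[x,a]),\qquad\beta(\xi):=|\xi|\cosh\ma(\xi,[x,b]).
\]
All estimates below hold for every choice of $[x,a]$ and $[x,b]$.

\begin{lem}\label{lem-AB}
Let $x\ll y$ in $W$, $\xi=[x,y]$, $\eta=[y,x]$, $u=\tau(x,y)$, $A=A(x,y)$ and $B=B(x,y)$.
\begin{enumerate}
\item $\alpha(\xi)\le Ae^{CA}$, $\alpha(\eta)\ge Ae^{-CA}$, $\beta(\xi)\ge Be^{-CB}$ and $\beta(\eta)\le Be^{CB}$.
\item $A\asymp B\asymp\alpha(\xi)\asymp\alpha(\eta)\asymp\beta(\xi)\asymp\beta(\eta)$.
\item $A(\xi(su),\xi(tu))\asymp(t-s)A$ for $0\le s<t\le1$.
\item $T(\xi(tu))\le(1-t)T(x)+tT(y)+CA^2$ for $t\in[0,1]$, and likewise for $T^*$.
\end{enumerate}
\end{lem}
\begin{pr}
(i) We have
\begin{equation}\label{eq-alpha}
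\alpha(\xi)\le\sinh u\cosh\tma_x(a,y)\le\frac{\cosh T(y)-\cosh T(x)}{\sinh T(x)}\le Ae^{A\coth\delta}.
\end{equation}
Similarly, $\alpha(\eta)\ge(\cosh T(y)-\cosh T(x))/\sinh T(y)\ge Ae^{-A\coth\delta}$. The other two bounds are dual.

(ii) On $W$ we have $\cosh\ma([x,a],[x,b])\le\cosh(1)/\sinh^2\delta$. So \eqref{eq-tri2} and its dual give $\beta(\xi)\le C\alpha(\xi)$ and $\alpha(\eta)\le C\beta(\eta)$. Combine this with (i) and $A,B\le1$.

(iii) By (ii), $A/u\asymp\cosh\ma(\xi,[x,a])$, which is unchanged when $\xi$ is shortened at its future end. The same argument applies at the past end. So $A/u$ changes by a bounded factor on passing to any subsegment.

(iv) By \eqref{eq-stewart}, $\cosh T$ is convex along $\xi$. Hence $\cosh T(\xi(tu))\le\cosh((1-t)T(x)+tT(y))+CA^2$, and the claim follows since $T>\delta$. For $T^*$ use $B\asymp A$ as well.
\end{pr}

By continuity, $A\asymp B$ on all causal pairs in $W$. For $x\ll y$ we set
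\[
S(x,y):=B(x,y)/A(x,y)\asymp1 .
\]
The next lemma says that $S$ almost decreases along almost null chains, and that its decrease controls the slack in Lemma \ref{lem-AB} (i). Its constants also depend on those in its hypotheses.

\begin{lem}\label{lem-S}
Let $x\ll y\ll z$ in $W$ with $A(x,y)\asymp A(y,z)\asymp\ell$ and $Q(x,z)=O(H)$, where $H\le\ell^2$. Put $\rho=\ell+\sqrt H/\ell$, $\xi=[y,z]$ and $\eta=[y,x]$. Then $S(y,z)\le S(x,y)+C\rho$, and
\[
|\alpha(\xi)-A(y,z)|+|\alpha(\eta)-A(x,y)|\le C\ell\,\big(\rho+|S(x,y)-S(y,z)|\big).
\]
\end{lem}
\begin{pr}
Apply \eqref{eq-ptol} to $\xi,[y,b],\eta,[y,a]$. Since $2\ip\xi\eta\le Q(x,z)$, we get $\sqrt{\beta(\xi)\alpha(\eta)}\le\sqrt{\alpha(\xi)\beta(\eta)}+C\sqrt H$. By this and Lemma \ref{lem-AB}, each term of the list
\[
S(y,z),\quad\frac{B(y,z)}{\alpha(\xi)},\quad\frac{\beta(\xi)}{\alpha(\xi)},\quad\frac{\beta(\eta)}{\alpha(\eta)},\quad\frac{B(x,y)}{\alpha(\eta)},\quad S(x,y)
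\]
exceeds the next one by at most $C\rho$. This proves the first claim. It also shows that all six terms agree up to $C(\rho+|S(x,y)-S(y,z)|)$. Comparing the first two and the last two gives the second claim.
\end{pr}

\subsection{Moving points to the past}

We write $x^\sigma$ for the point with parameter $\sigma$ on $[x,a]$, so that $T(x^\sigma)=T(x)-\sigma$. The segment is the one used to define $\alpha$ at $x$.

\begin{lem}\label{lem-lower}
There is a constant $L\ge2$ such that the following holds whenever the points involved lie in $W$. In \textup{(i)} and \textup{(iii)} let $x\le y$ and $A=A(x,y)$.
\begin{enumerate}
\item $c\,\sigma(A+\sigma)\le Q(x^\sigma,y)-Q(x,y)\le2\sigma A+C\sigma(A^2+\sigma)$. If $x\ll y$, this difference is also at least $2\sigma\alpha([x,y])$.
\item If $\hd(x,x')+\hd(y,y')\le\eps$, then
\[
|Q(x,y)-Q(x',y')|\le C\eps\,(|T(y)-T(x)|+\eps).
\]
\item If $s\ge L\,\hd(y,y')$, then $Q(x^s,y')\ge Q(x,y)+c\,s(A+s)$.
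\end{enumerate}
\end{lem}
\begin{pr}
(i) Let $x\ll y$. By Lemma \ref{lem-hinge} (i) the difference is at least $\sigma^2+2\sigma\alpha([x,y])$. The upper bound follows from $\tma_x(x^\sigma,y)\le\tma_x(a,y)$ and \eqref{eq-alpha}. For $x\le y$, apply this to $x^s$ and let $s\to0$.

(ii) Let $\xi=[x,x']$ and $\zeta=[x,y]$ be future-directed. By \eqref{eq-tri2}, $\ip\xi\zeta\le2\alpha(\xi)\alpha(\zeta)$. So \eqref{eq-weak} gives
\[
0\le Q(x,y)-Q(x',y)\le C\,A(x,x')\,|T(y)-T(x)|.
\]
This extends to $x\le x'$ by approximation, and it is trivial if $x\not\ll y$. Sum it along a sequence that almost realizes $\hd(x,x')$. The second variable is treated dually, using $A\asymp B$.

(iii) Put $\sigma=\hd(y,y')$. By (ii), $Q(x^s,y')\ge Q(x^s,y)-C\sigma(A+s+\sigma)$. For large $L$ the last term is at most half of the lower bound in (i).
\end{pr}

It follows that $\hd$ is definite and induces the topology of $W$. Indeed, the diamonds $I(w,w')$ with $w\ll x\ll w'$ in $W$ form a neighborhood basis at $x$, and they have $\hd$-diameter at most $2A(w,w')$. By (ii), each of them contains a $\hd$-ball around $x$. Since $\hd=A$ on causal pairs, causal curves in $W$ can be parametrized continuously by $T$.

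\section{Thin diamonds}\label{sec-thin}

In this section we fix $r_1,r_2\in W_2$ with $T(r_1)=T(r_2)$. These two points are not related. On $Y:=W\cap I^-(r_1)\cap I^-(r_2)$ define
\begin{align*}
\ell_x&:=T(r_1)-T(x),&F(x)&:=\tfrac12\big(Q(x,r_1)+Q(x,r_2)\big),\\
G(x)&:=Q(x,r_2)-Q(x,r_1),&\cS(x)&:=\tfrac12\big(S(x,r_1)+S(x,r_2)\big).
\end{align*}
For $x\ll y$ in $Y$ we have $Q(x,y)\le F(x)$, $F(y)\le F(x)$ and
\begin{equation}\label{eq-mean}
\ell_x\,\cS(x)=(\ell_x-\ell_y)\,S(x,y)+\ell_y\,\cS(y).
\end{equation}
Our goal is the following estimate.

\begin{prop}\label{prop-thin}
Let $\lambda\in(0,1]$ and let $p\ll x$ in $Y\cap W_2$ satisfy $A(p,x)\ge\lambda\ell_x$. Then $\hd(r_1,r_2)^2\le CF(p)$.
\end{prop}

Since $\hd(r_1,r_2)\le2\ell_y$ for all $y\in Y$, it suffices to find $y\in Y$ with $\ell_y^2\le CF(p)$. To do so we alternate two moves. A small move towards $a$ creates room inside $Y$, and a move towards the $r_i$ then reduces $\ell$.

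\subsection{A rough step}

\begin{lem}\label{lem-rough}
Let $x\ll y$ in $Y\cap W_2$, put $\ell=\ell_y$, and assume $\lambda\ell\le A(x,y)\le\ell/\lambda$ and $F(x)\le H$. If $H/\ell^2$ is sufficiently small, then there are $x'=x^\sigma$ and $y'=y^{\sigma'}$ with $\sigma,\sigma'=O(H/\ell)$, and a point $z\in Y$, such that
\[
x'\ll y'\ll z,\qquad\ell_z=\ell_{y'}/4,\qquad F(x')\le CH.
\]
\end{lem}
\begin{pr}
Let $s_k=(L+1)^kH/\ell$ and $z_0=y$. We construct $z_k\in Y$ with $y^{s_k}\ll z_k$. The constants will be independent of $k$ as long as $s_k/\ell$ is below a suitable constant. This restriction also keeps all points in $W$.

Suppose that $\ell_{z_k}\ge\ell/4$. Put $q=z_k^{s_k}$ and $p=x^{Ls_{k+1}}$. Two applications of Lemma \ref{lem-lower} (iii) give $y^{s_{k+1}}\ll q$ and $Q(p,q)\ge Q(p,y^{s_{k+1}})\ge cs_k\ell$. By Lemma \ref{lem-lower} (i), $Q(q,r_i)\ge cs_k\ell$ and $F(p)\le Cs_k\ell$. For $\xi_i=[q,r_i]$ and $\eta=[q,p]$, Lemma \ref{lem-hinge} (i) and \eqref{eq-tri2} now yield
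\[
\ip{\xi_1}{\xi_2}\le2\ip{\xi_1}\eta\ip{\xi_2}\eta/|\eta|^2\le Cs_k\ell .
\]
By \eqref{eq-weak}, the point $z_{k+1}$ at a fixed small fraction of $\xi_1$ lies in $I^-(r_2)$. By Lemma \ref{lem-AB} (iii),
\[
\ell_{z_{k+1}}\le(1-2c)(\ell_{z_k}+s_k)\le(1-c)\,\ell_{z_k}.
\]
Hence $\ell_{z_N}<\ell/4$ after a bounded number $N$ of steps, all of which are possible if $H/\ell^2$ is small enough. Take $y'=y^{s_N}$ and $x'=x^{Ls_N}$, and choose $z$ on $[y',z_N]$ with $\ell_z=\ell_{y'}/4$.
\end{pr}

\subsection{A sharp step}

To avoid losing a constant factor at every scale, we carry more information through the iteration.

\begin{defi}
A \emph{state} $(w,x,y;H)$ consists of points $w\ll x\ll y$ in $Y\cap W_2$ and a number $H>0$ such that
\begin{gather}
3/2\le\ell_w/\ell_x\le5,\qquad2\le\ell_x/\ell_y\le4,\tag{S1}\\
F(w)\le2000H,\qquad F(x)\le99H,\qquad|G(y)|\le3H,\tag{S2}\\
\frac{F(x)+H}{\ell_x}\le\frac{F(y)+H}{\ell_y}+\frac{Q(x,y)}{\ell_x-\ell_y}.\tag{S3}
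\end{gather}
With a state we associate the numbers
\[
\rho:=\ell_y+\sqrt H/\ell_y,\qquad\kappa:=\rho+|\cS(w)-\cS(x)|+|\cS(x)-\cS(y)|.
\]
\end{defi}

The model for (S3) is Minkowski space, with $\tau^2$ in place of $Q$ and an affine time function. If $2\sqrt H$ is the spacelike distance of $r_1$ and $r_2$, then $F+H$ is the squared time separation from their midpoint, and (S3) is an equality along straight lines through that midpoint.

Conditions (S2) and (S3) persist when $H$ is increased. If (S1) holds, they are satisfied by every $H\ge F(w)$. For a state with $H\le\ell_y^2$, Lemma \ref{lem-S} gives $S(y,r_i)\le S(x,y)+C\rho$. By \eqref{eq-mean} this implies
\begin{equation}\label{eq-mono}
\cS(y)\le\cS(x)+C\rho .
\end{equation}

\begin{lem}\label{lem-step}
There is $\eps_0\in(0,1)$ with the following property. For every state $(w,x,y;H)$ with $\sqrt H\le\eps_0\ell_y$ there is a state $(x',y',z;H')$ such that
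\[
x'=x^\sigma,\quad y'=y^{\sigma'},\quad\sigma,\sigma'=O(H/\ell_y),\quad\ell_z\le\tfrac23\ell_y,\quad H\le H'\le(1+C\kappa)H .
\]
\end{lem}
\begin{pr}
Write $\ell=\ell_y$. If $\eps_0$ is small, any shifts of size $O(H/\ell)$ satisfy $\ell_{x'}\le\ell_w$, hence $x'\in W_2$. They also satisfy $\ell_{x'}/\ell_{y'}\in[3/2,5]$ and $\ell_{y'}\le\frac43\ell$. So it suffices to verify $\ell_{y'}/\ell_z\in[2,4]$, (S2), (S3) and the bounds on $H'$.

Below we treat the case $\kappa\le\kappa_*$, for a sufficiently small constant $\kappa_*$. Once it is fixed, the case $\kappa>\kappa_*$ follows from Lemma \ref{lem-rough} with $H'=\max\{H,F(x')\}$.

So let $\kappa$ be small. We write $\preceq$, $\succeq$ and $\approx$ for relations that hold up to an error $O(\kappa H)$. Note that $\ell\le\kappa$ and $H\le\kappa^2\ell^2$.

\medskip\noindent\emph{Step 1: moving to the past.} By \eqref{eq-mean}, $S(w,x)$ and $S(x,y)$ equal $\cS(y)+O(\kappa)$. The two numbers $S(y,r_i)$ have mean $\cS(y)$ and are at most $S(x,y)+C\kappa$, so they also equal $\cS(y)+O(\kappa)$. Put $\mu=100H/\ell^2$ and define $\sigma,\sigma'$ by
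\[
F(x)+H+2\sigma\ell_x=\mu\ell_x^2,\qquad F(y)+H+2\sigma'\ell=\mu\ell^2 .
\]
Both are non-negative and $O(H/\ell)$. The shifts change $T$ and $T^*$ by $O(H/\ell)$. Hence $S(x',y)$, $S(x',y')$ and $\cS(y')$ equal $\cS(y)+O(\kappa)$ too, as soon as we know that $x'\ll y'$ in the case of $S(x',y')$. Lemma \ref{lem-lower} (i) gives
\begin{equation}\label{eq-Fx}
F(x')+H\preceq\mu\ell_x^2\le1600H .
\end{equation}
We may therefore apply Lemma \ref{lem-S} to $(w,x,y)$, $(x,y,r_i)$ and $(x',y,r_1)$. Up to errors $O(\kappa\ell)$, it yields
\[
\alpha([x,y])=\ell_x-\ell,\qquad\alpha([y,r_i])=\ell,\qquad\alpha([y,x'])=\ell_x-\ell .
\]
By Lemma \ref{lem-lower} (i), $Q(y',r_i)\approx Q(y,r_i)+2\sigma'\ell$. Thus
\begin{equation}\label{eq-Fy}
F(y')+H\approx\mu\ell^2=100H,\qquad|G(y')|\preceq3H .
\end{equation}
The dual of \eqref{eq-weak}, Lemma \ref{lem-lower} (i) and (S3) give
\begin{equation}\label{eq-Qxy}
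\begin{split}
Q(x',y')&\ge Q(x',y)-2\sinh(\sigma')\,\alpha([y,x'])\\
&\succeq Q(x,y)+2(\sigma-\sigma')(\ell_x-\ell)\ge\mu(\ell_x-\ell)^2 .
\end{split}
\end{equation}
The last expression is at least $100H$, so indeed $x'\ll y'$.

Let $\xi_i=[y',r_i]$ and $\eta=[y',x']$. Lemma \ref{lem-hinge} (i) and \eqref{eq-Fx}--\eqref{eq-Qxy} imply
\[
\ip{\xi_1+\xi_2}\eta\le F(x')-F(y')-Q(x',y')\preceq2\mu\ell(\ell_x-\ell).
\]
Since $|\eta|^2\ge Q(x',y')$, Proposition \ref{prop-five} gives $\ip{\xi_1+\xi_2}{\xi_1+\xi_2}\preceq400H$. Together with $|\xi_1|^2+|\xi_2|^2\ge2F(y')\approx198H$, this shows
\begin{equation}\label{eq-angle}
\ip{\xi_1}{\xi_2}\preceq101H\approx F(y')+2H .
\end{equation}

\medskip\noindent\emph{Step 2: moving to the future.} All segments in this step have length $O(\sqrt H)$. Shortening such a segment by a factor $t$ multiplies $|\cdot|$ by $t(1+O(H))$ and $Q$ by $t^2(1+O(H))$.

Let $m$ be the midpoint of $\xi_1$ and $P_i=Q(m,r_i)$. By \eqref{eq-Fy}, $Q(y',r_i)\in[97H,101H]$ and $P_1\approx\frac14Q(y',r_1)$, so $P_1\in[24H,26H]$. Lemma \ref{lem-hinge} (ii) and \eqref{eq-angle} give
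\[
P_2\succeq P_1+Q(y',r_2)-\ip{\xi_1}{\xi_2}\succeq\tfrac12Q(y',r_2)-P_1-2H\ge20H .
\]
So there is a segment $\zeta=[m,r_2]$. Let $\xi_1^\pm$ be the two halves of $\xi_1$ starting at $m$, and put $\Pi=\ip{\xi_1^+}\zeta$. By Lemma \ref{lem-hinge} (iii), $\Pi\le\ip{\xi_1^-}\zeta$. From \eqref{eq-unrel}, Lemma \ref{lem-hinge} (i) and the last display we obtain
\begin{equation}\label{eq-Z}
2(P_1+P_2)\le P_1+P_2+2\Pi\le Q(y',r_2)\preceq2(P_1+P_2)+4H .
\end{equation}
Subtracting $Q(y',r_1)\approx4P_1$ and using \eqref{eq-Fy}, we get
\begin{equation}\label{eq-P}
-\tfrac72H\preceq P_2-P_1\preceq\tfrac32H .
\end{equation}
Let $z$ be the point at one third of $\zeta$. Then $Q(z,r_2)\approx\frac49P_2$, and by Lemma \ref{lem-hinge},
\begin{equation}\label{eq-z}
Q(z,r_1)\succeq P_1+\tfrac19P_2-\tfrac23\Pi,\qquad Q(y',z)\succeq P_1+\tfrac19P_2+\tfrac23\Pi .
\end{equation}
With \eqref{eq-Z} and \eqref{eq-P} this gives $Q(z,r_1)\succeq\frac23P_1-\frac29P_2-\frac43H\succeq9H$. Hence $z\in Y$, and $G(z)\preceq\frac23(P_2-P_1)+\frac43H$.

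For the opposite bound, let $\zeta^\pm$ be the parts of $\zeta$ starting at $z$. By Lemma \ref{lem-hinge} (iii) and \eqref{eq-unrel},
\[
2\ip{\zeta^-}{[z,r_1]}\ge2\frac{|\zeta^-|}{|\zeta^+|}\ip{\zeta^+}{[z,r_1]}\succeq F(z).
\]
Lemma \ref{lem-hinge} (i) now gives $P_1\succeq\frac19P_2+Q(z,r_1)+F(z)$, that is, $Q(z,r_1)\preceq\frac23P_1-\frac29P_2$. So $G(z)\succeq\frac23(P_2-P_1)$. By \eqref{eq-P},
\begin{equation}\label{eq-Gz}
|G(z)|\preceq\tfrac73H .
\end{equation}
Finally, \eqref{eq-z} gives $3F(z)+\frac32Q(y',z)\succeq3P_1+P_2$, while \eqref{eq-Z} gives $F(y')\preceq3P_1+P_2+2H$. Therefore
\begin{equation}\label{eq-lin}
F(y')+H\preceq3\,(F(z)+H)+\tfrac32\,Q(y',z).
\end{equation}

\medskip\noindent\emph{Step 3: the new state.} Put $\theta=\ell_z/\ell_{y'}$. Apply Lemma \ref{lem-AB} (iv) to $\xi_1$ and then to $\zeta$. It shows that the values of $T$ and $T^*$ at $z$ exceed their means over $y',r_1,r_2$ by at most $C\ell^2$. This means that
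\[
\theta\ge\tfrac13-C\ell,\qquad\theta\,\cS(z)\le\tfrac13\cS(y')+C\ell .
\]
We have $A(y',z)\asymp\ell$ by Lemma \ref{lem-AB} (iii). So Lemma \ref{lem-S}, applied to $(x',y',z)$, gives $S(y',z)\le\cS(y')+C\kappa$. By \eqref{eq-mean}, $\cS(z)\ge\cS(y')-C\kappa$. It follows that $\theta=\frac13+O(\kappa)$, and in particular $\ell_{y'}/\ell_z\in[2,4]$.

All terms in \eqref{eq-lin} are $O(H)$, so
\[
F(y')+H\preceq\frac{F(z)+H}\theta+\frac{Q(y',z)}{1-\theta}.
\]
As $1/\theta\ge2$, the error is absorbed on replacing $H$ by $H'=(1+C\kappa)H$ with a suitable $C$. This is (S3) for $(x',y',z;H')$. Condition (S2) follows from \eqref{eq-Fx}, \eqref{eq-Fy} and \eqref{eq-Gz}, after enlarging $C$ if necessary.
\end{pr}

\subsection{Summing the losses}

\begin{proof}[\textbf{Proof of Proposition \ref{prop-thin}:}]
Moving $p$ along $[p,x]$ decreases $F(p)$, so we may assume $A(p,x)=\lambda\ell_x$. If $F(p)/\ell_x^2$ is not small, the claim follows from $\hd(r_1,r_2)\le2\ell_x$. Otherwise Lemma \ref{lem-rough} provides $w_0\ll y_0$ in $Y$ with $4\ell_{y_0}=\ell_{w_0}\le\ell_p$ and $F(w_0)\le CF(p)$. Choose $x_0$ on $[w_0,y_0]$ with $\ell_{x_0}=2\ell_{y_0}$, and put $H_0=F(w_0)$. This is a state.

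Iterating Lemma \ref{lem-step} gives states $(w_j,x_j,y_j;H_j)$ with associated numbers $\rho_j,\kappa_j$. The sequence $\ell_j:=\ell_{y_j}$ decreases geometrically and $H_j$ does not decrease. So there is a first $n$ with $\sqrt{H_n}>\eps_0\ell_n$, and
\[
\hd(r_1,r_2)\le2\ell_n\le2\sqrt{H_n}/\eps_0 .
\]
It remains to show $H_n\le CH_0$, and we may assume $n\ge1$. First,
\[
\sum_{j<n}\rho_j\le3\ell_0+3\sqrt{H_{n-1}}/\ell_{n-1}\le6 .
\]
Put $d_j=\cS(x_j)-\cS(y_j)$. For $j<n$ we have $d_j\ge-C\rho_j$ by \eqref{eq-mono}. The bounds on the shifts give
\[
\cS(w_{j+1})=\cS(x_j)+O(\rho_j),\qquad\cS(x_{j+1})=\cS(y_j)+O(\rho_j).
\]
Since $\cS$ is bounded, the sum $\sum_{j<n}d_j$ telescopes to $O(1)$. Hence also $\sum_{j<n}|d_j|\le C$. Finally, $\kappa_0\le C$ and $\kappa_j\le\rho_j+|d_j|+|d_{j-1}|+C\rho_{j-1}$ for $1\le j<n$. Therefore
\[
H_n\le H_0\exp\Big(C\sum_{j<n}\kappa_j\Big)\le CH_0 .\qedhere
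\]
\end{proof}

\section{Branching of maximal causal curves}\label{sec-main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}:}]
The assertion on the topology was proved after Lemma \ref{lem-lower}.

(i) We prove this for points of the larger set $W_2$. Replacing $x,p$ by $x^\sigma,p^{L\sigma}$ and letting $\sigma\to0$, we may assume $p\ll x\ll r_i$, by Lemma \ref{lem-lower} (iii). By the reverse triangle inequality, moving $p$ along $[p,x]$ does not increase the defects. So we may also assume $A(p,x)=\lambda A(x,r_i)$. Let $h>0$ be any number with $h^2\ge\cD(p,x,r_i)$ for $i=1,2$. We have to show $\hd(r_1,r_2)\le Ch$.

Let $\eta=[x,p]$ and $\xi_i=[x,r_i]$ have lengths $u$ and $v_i$, and put $\omega_i=\ma(\eta,\xi_i)$. Lemma \ref{lem-hinge} (i) gives
\begin{equation}\label{eq-omega}
uv_i(\cosh\omega_i-1)\le\cosh\tau(p,r_i)-\cosh(u+v_i)\le Ch^2 .
\end{equation}
By Lemma \ref{lem-AB} (ii) and \eqref{eq-tri2},
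\[
\frac{A(x,r_i)}{v_i}\asymp\cosh\ma(\xi_i,[x,b])\le2\cosh\omega_i\cosh\ma(\eta,[x,b])\asymp\frac{A(p,x)}u\cosh\omega_i .
\]
Thus $u\le Cv_i\cosh\omega_i$, and dually $v_i\le Cu\cosh\omega_i$. With \eqref{eq-omega} we get $u^2+v_i^2\le C(uv_i+h^2)$, and hence $u+h\asymp v_i+h$.

Let $M$ be a large constant. If $u\le Mh$, then $\tau(p,r_i)^2\le(u+v_i)^2+h^2\le CM^2h^2$, and Proposition \ref{prop-thin} applies.

If $u>Mh$, then $u\asymp v_1\asymp v_2$. By \eqref{eq-omega} and \eqref{eq-tri1}, $\omega:=\ma(\xi_1,\xi_2)\le Ch/u$, with $C$ independent of $M$. For $\{i,j\}=\{1,2\}$ and $s\le t$, Lemma \ref{lem-hinge} (ii) gives
\begin{align*}
\cosh\tau(\xi_i(s),\xi_j(t))&\ge\cosh(t-s)-\sinh s\,\sinh t\,(\cosh\omega-1)\\
&\ge\cosh(t-s)-Ch^2 .
\end{align*}
So there is $C_1$, independent of $M$, such that $\xi_i(s)\ll\xi_j(t)$ whenever $t-s\ge C_1h$. Since $r_1,r_2$ are not related, $|v_1-v_2|<C_1h$. Fix $M$ so large that $v_1>4C_1h$, and put
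\[
p^*=\xi_1(v_1-4C_1h),\qquad x^*=\xi_1(v_1-2C_1h).
\]
Then $p^*\ll x^*\ll r_i$ and $\tau(p^*,r_i)\le v_i-\tau(x,p^*)\le5C_1h$. Moreover, $A(p^*,x^*)\asymp A(x^*,r_1)$ by Lemma \ref{lem-AB} (iii). Proposition \ref{prop-thin}, applied to $p^*$ and $x^*$, completes the proof of (i).

(ii) We may assume $\eps>0$. Put $\Delta=t_2-t_0\le1$, and let $p_i,x_i,r_i$ be the points of $\gamma_i$ at $t_0,t_1,t_2$. Since $\hd(r_1,r_2)\le\eps+2\Delta$, we may also assume that $\eps/\Delta$ is small. Put $x=x_1^{L\eps}$ and $p=p_1^{L'\eps}$ with a large constant $L'\ge L^2$. Both points lie in $W_2$.

By Lemma \ref{lem-lower} (iii), $x\ll x_1,x_2$, so $\tau(x,r_i)\ge\tau(x_i,r_i)$. By parts (iii) and (ii) of that lemma,
\[
Q(p,x)\ge Q(p_1,x_1)+cL'\eps\,(t_1-t_0+\eps)\ge Q(p_2,x_2)
\]
if $L'$ is large. Thus $p\ll x$ and $\tau(p,x)\ge\tau(p_i,x_i)$ for both $i$. Maximality of $\gamma_i$ and Lemma \ref{lem-lower} (ii) now give
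\[
\cD(p,x,r_i)\le\tau(p,r_i)^2-\tau(p_i,r_i)^2\le Q(p,r_i)-Q(p_i,r_i)\le C\eps\Delta .
\]
Finally, $A(p,x)\ge\lambda\Delta$ and $A(x,r_i)\le2\Delta$. So (i), with $\lambda/2$, yields $\hd(r_1,r_2)^2\le C\eps\Delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor-nb}:}]
Since (H) is invariant under time reversal, we may take the curves future-directed. Parametrize them by $d$-arclength, and let $[0,s]$, $s>0$, be the largest interval on which they agree. Suppose that both continue beyond $s$. Near the common point with parameter $s$ they can be parametrized by $T$. Theorem \ref{thm-main} (ii) with $\eps=0$ shows that they agree a little further, a contradiction.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Optimality of the exponent}

Our example uses a conformal factor that jumps across null lines. Such factors were used in \cite{BGG} to show that affine parameters of null curves can be ambiguous. Here the jump is chosen to respect a lower curvature bound, and an extra dimension turns the ambiguity into a deflection.

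\begin{ex}\label{ex-sharp}
Let $X=\R^3$ with coordinates $(u,v,z)$ and the Euclidean metric $d$. Put $\phi(s)=\min\{s,s/2\}$ and
\begin{gather*}
g_1=-\phi'(v)\,du\,dv+dz^2,\qquad g_2=-\phi'(u)\,du\,dv+dz^2,\\
g=-\max\{\phi'(u),\phi'(v)\}\,du\,dv+dz^2,
\end{gather*}
with $u,v$ non-decreasing towards the future. Define $\le$ and $\tau$ from the Lipschitz $g$-causal curves and their lengths, and let $x\ll y$ mean $\tau(x,y)>0$. The value $\phi'(0)$ is irrelevant, since along any such curve $\dot u\dot v=0$ almost everywhere on $\{uv=0\}$.

\medskip\noindent\emph{$X$ is a globally hyperbolic Lorentzian length space.} The metrics $g_1$ and $g_2$ are Minkowskian in the coordinates $(u,\phi(v),z)$ and $(\phi(u),v,z)$, with squared intervals
\[
q_1=\Delta u\,\Delta\phi(v)-(\Delta z)^2,\qquad q_2=\Delta\phi(u)\,\Delta v-(\Delta z)^2 .
\]
Every $g_i$-causal curve is $g$-causal, and its $g$-length is at least its $g_i$-length. Conversely, a $g$-causal curve avoids $\{u<0<v\}$ or $\{v<0<u\}$. It is then causal and of the same length for $g_1$ or $g_2$, respectively. Hence $\le$ is the union of the two Minkowskian relations and $\tau=\max\{\tau_1,\tau_2\}$.

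In particular, $\le$ is closed, $\tau$ is continuous, and causally related points are joined by maximal curves that are straight for some $g_i$. For $x\le y$ we have $\Delta u,\Delta v\ge0$ and $(\Delta z)^2\le\Delta u\,\Delta v$. So causal diamonds are compact, chronological diamonds generate the topology, and causal curves in bounded sets have bounded $d$-length. This proves the claim, with chronological diamonds as localizing neighborhoods.

\medskip\noindent\emph{$X$ has timelike curvature bounded below by $0$.} Let $\gamma$ be a side of a timelike triangle, parametrized by $\tau$-arclength $t$, and let $w=(u_0,v_0,z_0)$ be the opposite vertex. By symmetry assume that $\gamma$ avoids $\{u<0<v\}$. Then it is $g_1$-straight, so $u$, $\phi(v)$ and $z$ are affine in $t$.

Write $s_+=\max\{s,0\}$. If $\gamma(t)=(u,v,z)$ is related to $w$, then $|w\,\gamma(t)|^2=q_1+(q_2-q_1)_+$, where $2(q_2-q_1)=\Delta u\,\Delta(v_+)-\Delta(u_+)\,\Delta v$. At such parameters $2(q_2-q_1)_+$ equals
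\[
\begin{array}{ll}
0&\text{if }u_0\ge0\ge v_0,\\[2pt]
(|u_0|v-|v_0|u)_+\,\mathbf 1_{\{v>0\}}&\text{if }u_0,v_0\le0,\\[2pt]
(v_0|u|-u_0|v|)_+\,\mathbf 1_{\{u<0\}}&\text{if }u_0,v_0\ge0,\\[2pt]
v_0(u_0-u)_++|u_0|(v-v_0)_+&\text{if }u_0<0<v_0 .
\end{array}
\]
Along $\gamma$, $v>0$ implies $u\ge0$, $u<0$ implies $v\le0$, and $v$ is affine on each side of $v=0$. Hence each of these four expressions is a convex function of $t$ on all of $\gamma$. Also, $q_1-t^2$ is affine. Thus, whenever $w$ and $\gamma(t)$ are related, $|w\,\gamma(t)|^2$ is at most the squared interval of the corresponding points in $\R^2_1$.

The time order agrees as well. If $\gamma(t)\ll w$, the same holds for all smaller parameters, so the model interval is positive on $[0,t]$ and $\bar\gamma(t)\ll\bar w$. The other order is dual. We have verified the comparison inequality between each vertex and the points of the opposite side. By \cite[Prop.\ 3.3]{BKR}, this one-sided condition is equivalent to full timelike triangle comparison.

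\medskip\noindent\emph{The curves.} Fix $k\in(0,1]$. For small $\eps>0$ and $|v|\le1$ let
\[
\gamma_1(v)=\big(-3\eps+\eps v,\ v,\ k\sqrt\eps\,v\big),\qquad\gamma_2(v)=\big(3\eps+\eps\phi(v),\ v,\ k\sqrt\eps\,\phi(v)\big).
\]
The first is $g_2$-straight and lies in $\{u<0\}$, where $\tau=\tau_2$. The second is $g_1$-straight and lies in $\{u>0\}$, where $\tau=\tau_1$. So both are maximal. They are timelike for $k<1$ and null for $k=1$.

Take any $a,b,\delta$ as in Section \ref{sec-time} with $0\in V$. For small $s>0$, let $t_0<t_1<t_2$ be the values of $T$ on the $v$-axis at $v=-2s,-s,s$. For $v\le0$ we have $\gamma_1(v)\le\gamma_2(v)$, and the values of $T$ at these points differ by $O(\eps)$. After reparametrization by $T$, the curves are therefore $O(\eps)$-close in $\hd$ on all of $[t_0,t_1]$.

At the level $t_2$ both $v$-coordinates tend to $s$ as $\eps\to0$. So the $z$-coordinates differ by $k\sqrt\eps\,(s/2+o(1))$. Near the origin, $z$ is Lipschitz with respect to $\hd$. This follows from Lemma \ref{lem-lower} (ii), since for small fixed $\nu>0$ the points $w_\pm=(-2\nu,-2\nu,\pm\nu)\in W$ satisfy $\tau(w_+,\cdot)^2-\tau(w_-,\cdot)^2=4\nu z$ there. Hence the null distance of the curves at $t_2$ is at least a fixed multiple of $\sqrt\eps$. Theorem \ref{thm-main} (ii) thus fails for every exponent greater than $1/2$, both for timelike and for null curves.
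\end{ex}

\subsection{The hypothesis on futures and pasts}

\begin{ex}\label{ex-tripod}
Let $Z$ be the tree formed by three half-lines with common endpoint $o$. On $\R\times Z$ take the product relations and $\tau^2=(\Delta t)^2-d_Z^2$. Let $N$ consist of the points $(t,y)$ with $d_Z(o,y)=|t|\le1$, where $y$ lies on the first half-line if $t<0$ and on one of the other two if $t>0$. Consider the subspace
\[
X=N\cup\{(t,y):|t|>2,\ y\ne o\}.
\]
The set $N$ is open in $X$ and contains no chronologically related pair. The rest of $X$ is locally Minkowskian. So $X$ has timelike curvature bounded below by $0$.

It is also strongly causal. Given $(t_0,y_0)\in X$ and small $\eps>0$, choose $y_i$ far out on the $i$-th half-line. The three diamonds with tips $(t_0\pm(d_Z(y_0,y_i)+\eps),y_i)$ intersect in $\{|t-t_0|+d_Z(y,y_0)<\eps\}$.

Nevertheless, $N$ is the union of two maximal null curves that branch at $(0,o)$. Hence the last condition in (H) cannot be dropped from Corollary \ref{cor-nb}.
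\end{ex}

\end{document}
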